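\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\occ}{\mathit{occ}}
\newcommand{\name}{\mathtt{name}}
\newcommand{\copies}{\mathtt{copy}}
\newcommand{\ctx}[2]{T\langle #1,#2\rangle}

\title{A Simple Optimal Real-Time String Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kucherov and Nekrich recently showed that a growing text over an integer
alphabet can be indexed in linear space, with $O(1)$ time per letter w.h.p.\
and $O(|P|+\occ)$ worst-case time for listing the occurrences of a pattern
$P$. We give a short proof of this theorem. It uses only a hash table, the
textbook linear-time construction of suffix trees, and Knuth--Morris--Pratt
matching.

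We do not maintain the suffix tree of the text. At every scale, a difference
cover tells us which blocks of the text repeat earlier material. A block is
indexed only at the scale where it stops being a repeat, and the work at each
scale may lag behind the input by an amount proportional to that scale.
\end{abstract}

\section{Introduction}

A string index stores a text $T$ so that the $\occ$ occurrences of a pattern
$P$, supplied later, can be listed quickly. The suffix tree does this in linear
space and $O(|P|+\occ)$ time~\cite{Weiner73,McCreight76,Ukkonen95}. An index is
\emph{real-time} if the text arrives letter by letter, every letter is absorbed
in constant time, and a query may be posed between any two letters. The
classical online constructions achieve constant time only in the amortized
sense, since one letter can change a large part of the tree. This paper gives
an elementary real-time index with optimal bounds.

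\paragraph{Previous Work.}
The first real-time indexes~\cite{Slisenko78,Kosaraju94,AmirN08} decide whether
a pattern occurs, and assume an alphabet of constant size. Another line of work
bounds the worst-case cost of updating the suffix tree itself. Amir et
al.~\cite{AmirKLL05} obtained $O(\log n)$ time per letter, and Breslauer and
Italiano~\cite{BreslauerI13} obtained $O(\log\log n)$ for constant alphabets.
For an alphabet of size $\sigma$, Kopelowitz~\cite{Kopelowitz12} obtained
$O(\log\log n+\log\log\sigma)$ expected time, and Fischer and
Gawrychowski~\cite{FischerG15} gave a slightly slower deterministic solution.

Kucherov and Nekrich achieved constant update time together with optimal
reporting, first for constant alphabets~\cite{KucherovN17} and recently for
integer alphabets~\cite{KucherovN26}. The latter is the only earlier proof of
Theorem~\ref{thm:main} that we know. It stores the suffix tree as a changing
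family of centroid paths joined by multi-letter Weiner links. It also uses
dynamic lowest common ancestors, order maintenance, list labeling, fusion
trees, weight-balanced B-trees, and table-based range searching.

\paragraph{Our Result.}
We prove the theorem of~\cite{KucherovN26} without any of these tools.

\begin{theorem}\label{thm:main}
Fix a constant $c>0$. On the word RAM, a text $T$ over an arbitrary integer
alphabet can be indexed as its letters arrive, with the following guarantees,
where $n$ is the number of letters received so far. The index occupies $O(n)$
words. With probability at least $1-n^{-c}$, the $n$-th letter is processed in
$O(1)$ worst-case time. After any letter, the $\occ$ occurrences of a pattern
$P$ in the current text can be listed in $O(|P|+\occ)$ worst-case time.
\end{theorem}

Answers are always correct. The construction is a deterministic reduction to a
single insertion-only dictionary, and none of its parameters depends on $n$.

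Several ingredients come from earlier work. Separate structures for different
pattern lengths, with delayed updates for the longer ones, appear
in~\cite{KucherovN17}. Our hierarchy of blocks with pointers to earlier copies
is a variant of the block tree~\cite{BlockTrees}. Finding occurrences by
following such pointers goes back to K\"arkk\"ainen and Ukkonen~\cite{KU96},
and is used in block-tree
indexes~\cite{Navarro17,NavarroPrezza19,Kosolobov26}. Naming substrings by the
names of their parts is due to Karp, Miller and Rosenberg~\cite{KMR72}. For the
use of difference covers on strings, see~\cite{BK03,KSB06}. Our nested covers,
defined by a forbidden digit, are a base-$3$ version of those of Gawrychowski
et al.~\cite{GKRRW15,GKRW16}. Ellert, Gawrychowski and Gourdel~\cite{EGG23} use
difference covers to detect earlier occurrences approximately, as we do. Our
contribution is a combination of these ideas whose work is linear \emph{in
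every interval of the text}, and whose queries need no range searching.

\section{Extended Overview}\label{sec:overview}

\paragraph{Preliminaries.}
Letters are appended on the right, positions start at $0$, and $T[i..j)$
denotes $T[i]\cdots T[j-1]$. \emph{Round $n$} is the processing of the $n$-th
letter. A letter or a position fits in $O(1)$ words, and the RAM has the usual
arithmetic, including multiplication and division. We use three published
results. The first is the hashing primitive also used in~\cite{KucherovN26}.

\begin{fact}[\cite{DM90}; see also~\cite{DMPP06}]\label{fact:dict}
For every constant $c'>0$ there is a dictionary for keys and values of $O(1)$
words with the following guarantees, where $N$ is the current number of keys.
It occupies $O(N)$ words. Lookups are always correct and take $O(1)$ worst-case
time. An insertion takes $O(1)$ time with probability at least $1-N^{-c'}$.
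\end{fact}

A \emph{step} is one RAM instruction or one dictionary operation. The
\emph{generalized suffix tree} of a set of strings is the compacted trie of
their suffixes, where each string is closed by its own fresh terminator.

\begin{fact}[{\cite{McCreight76,Ukkonen95}; see~\cite[Section~6.4]{Gusfield97}}]
\label{fact:gst}
Suppose that the edge leaving a node with a given first letter can be accessed
in $O(1)$ steps. Then a nonempty string $W$ can be added to a generalized
suffix tree in $O(|W|)$ steps. The suffixes of $W$ are inserted from longest to
shortest, each by splitting at most one edge and attaching a leaf.
\end{fact}

\begin{fact}[\cite{KMP77}]\label{fact:kmp}
All occurrences of $P$ in a string $X$ can be found in $O(|P|+|X|)$ worst-case
time, using only equality tests on letters.
\end{fact}

\paragraph{Delay.}
A query of length $m$ has time to scan the last $O(m)$ letters directly. The
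part of the index that handles strings of length about $L$ may therefore be
$O(L)$ letters out of date. We have one such part for every $L=3^k$.

\paragraph{Old and New Blocks.}
On level $k$ we cut the text into blocks of length $L=3^k$ and classify each as
old or new. The surroundings of an old block have occurred before, and we store
a pointer to the earlier copy. Somewhat larger surroundings of a new block have
not occurred before. The classification costs only $O(2^k)$ steps per block,
which sums to $O(1)$ per letter over all levels.

As the level grows, the blocks containing a given position switch from old to
new at most once. A block at which such a switch happens is \emph{critical}. We
put its surroundings in an ordinary generalized suffix tree, one tree per
level. The critical blocks inside any interval have total length linear in the
length of that interval. Hence a stack of unfinished work, served at constant
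speed, keeps every level within its permitted delay.

\paragraph{Three Kinds of Occurrences.}
Take an occurrence of $P$ and consider the scale at which the blocks around its
center become new. If this scale is much larger than $|P|$, a pointer leads to
the occurrence from an earlier one. If it is comparable to $|P|$, the
occurrence is stored in one of three suffix trees. If it is much smaller, the
occurrence is the leftmost one, and a short central piece of $P$ already
identifies it.

\section{Data Structure}\label{sec:structure}

For the definitions in this section, regard $T$ as the entire input stream,
extended arbitrarily to an infinite string. For $x\ge r$, the \emph{context} of
radius $r$ around $x$ is
\[
  \ctx{x}{r}=T[x-r..x+r).
\]
We call $x$ \emph{$r$-repeated} if $\ctx{y}{r}=\ctx{x}{r}$ for some $y$ with
$r\le y<x$. An $r$-repeated position is also $r'$-repeated for all $r'\le r$.

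\paragraph{Blocks, Samples and Names.}
Let $L_k=3^k$ for $k\ge0$. A \emph{$k$-block} is an interval $[p,p+L_k)$, where
$p\ge0$ is a multiple of $L_k$. We write $B_k(x)$ for the $k$-block containing
$x$. For $k\ge1$, the \emph{children} of a $k$-block are the three
$(k-1)$-blocks inside it.

Let $D_k$ be the set of the $2^k$ integers in $[0,L_k)$ whose ternary digits
are all $0$ or $1$. This is a difference cover:
\begin{equation}\label{eq:cover}
  \text{for every integer $\delta$ there are $a,a'\in D_k$ with }
  a-a'\equiv\delta \pmod{L_k}.
\end{equation}
Indeed, the differences $a-a'$ are the sums $\sum_{i<k}e_i3^i$ with
$e_i\in\{-1,0,1\}$, and these sums form $3^k$ consecutive integers.

A \emph{$k$-sample} is a position $s\ge 3L_k$ with $s\bmod L_k\in D_k$. Its
\emph{name} $\name_k(s)$ is the smallest $k$-sample $s'$ with
$\ctx{s'}{3L_k}=\ctx{s}{3L_k}$.

A $k$-block $B$ is \emph{old} if it contains a $k$-sample $s$ with
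$\name_k(s)<s$, and \emph{new} otherwise. For an old block, the first such $s$
is its \emph{witness}, and $\delta=s-\name_k(s)>0$ is its \emph{shift}. Thus
\begin{equation}\label{eq:witness}
  \ctx{s-\delta}{3L_k}=\ctx{s}{3L_k}.
\end{equation}

\begin{lemma}\label{lem:oldnew}
Let $B$ be a $k$-block and let $L=L_k$.
\begin{enumerate}
\item[(a)] If $B$ is old with shift $\delta$, then
  $\ctx{x-\delta}{2L}=\ctx{x}{2L}$ for every $x\in B$.
\item[(b)] If $B$ is new, then no $x\in B$ is $4L$-repeated.
\item[(c)] If $B$ is old, then every block contained in $B$ is old.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The witness $s$ satisfies $|x-s|<L$. So $[x-2L,x+2L)$ lies inside
$[s-3L,s+3L)$, and \eqref{eq:witness} applies.

(b) Suppose that $\ctx{x-\delta}{4L}=\ctx{x}{4L}$, where $x\in B$, $\delta>0$
and $x-\delta\ge4L$. By~\eqref{eq:cover}, there is an $s\in B$ such that both
$s\bmod L$ and $(s-\delta)\bmod L$ are in $D_k$. Since $|s-x|<L$, we have
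$s-\delta>3L$ and $\ctx{s-\delta}{3L}=\ctx{s}{3L}$. Hence $s$ and $s-\delta$
are $k$-samples and $\name_k(s)\le s-\delta<s$, so $B$ is old.

(c) By (a), every position of $B$ is $2L_k$-repeated. For $j<k$ we have
$4L_j\le2L_k$, so by (b) no $j$-block inside $B$ is new.
\end{proof}

\paragraph{Critical Blocks.}
A $k$-block is \emph{critical} if it is new and either $k=0$ or one of its
children is old.

\begin{lemma}\label{lem:critical}
The critical blocks of all levels that are contained in an interval $I$ have
total length at most $4|I|$.
\end{lemma}
\begin{proof}
The $0$-blocks contribute at most $|I|$. Choose an old child of each of the
other critical blocks. The chosen blocks are distinct, and we claim that they
are disjoint. If two of them intersect, the larger contains the smaller and
hence also contains its parent. This parent is then old by
Lemma~\ref{lem:oldnew}(c), although it is critical. Thus the chosen blocks have
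total length at most $|I|$, and their parents have total length at most $3|I|$.
\end{proof}

\paragraph{Window Trees.}
The \emph{window} of a critical $k$-block $[p,p+L_k)$ is the fragment
\[
  T[\max(0,p-4L_k)\,..\,p+5L_k).
\]
It covers all text positions in $[x-4L_k,x+4L_k)$ for every $x$ in the block.
A text position belongs to at most nine windows of level $k$. We add the
windows of level $k$, from left to right, to a generalized suffix tree $G_k$.
As Lemma~\ref{lem:tree} shows, adding a window takes $O(L_k)$ steps, and $G_k$
answers two kinds of queries about a nonempty string $Q$:
\begin{itemize}
\item list the occurrences of $Q$ in the stored windows, once per window, in
  $O(|Q|)$ time plus $O(1)$ time per listed item;
\item find the leftmost occurrence of $Q$ in $T$ that lies inside a stored
  window, if there is one, in $O(|Q|)$ time.
\end{itemize}

\paragraph{Copy Lists.}
Every block $A$ has a list $\copies(A)$. An old $k$-block $B$ with shift
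$\delta$ contributes one entry $\delta$ to $\copies(A)$ for each of the at most
two $k$-blocks $A$ that meet $B-\delta=\{x-\delta:x\in B\}$.

\begin{lemma}\label{lem:copy}
Fix a level $k$. If $\delta$ is an entry of $\copies(B_k(y))$, then
$\ctx{y}{L_k}=\ctx{y+\delta}{L_k}$. For every $x$, there are at most three
pairs consisting of a position $y$ and an entry $\delta$ of $\copies(B_k(y))$
with $y+\delta=x$.
\end{lemma}
\begin{proof}
Let $B$ be the block that contributed the entry, and let $s$ be its witness.
The interval $B_k(y)+\delta$ has length $L_k$ and meets $B$. So $y+\delta$ lies
in $B$ or in one of the two neighboring $k$-blocks. Hence
$|y+\delta-s|<2L_k$, and the first claim follows from~\eqref{eq:witness}. Given
$x=y+\delta$, there are at most three choices of $B$. Each determines $\delta$,
then $y$, and then the entry.
\end{proof}

\paragraph{Invariant.}
Section~\ref{sec:update} maintains the following after every round $n$.
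\begin{quote}
$(\ast)$ For all $k$ and all $x\le n-6L_k$, the window of $B_k(x)$ is stored if
this block is critical, and its list entries are stored if it is old. Any
further stored windows and entries also agree with the definitions above. Every
stored window, and the context~\eqref{eq:witness} behind every stored entry,
lies within $T[0..n)$.
\end{quote}

\section{Pattern Matching Queries}\label{sec:query}

Let $P$ have length $m$ with $1\le m\le n$, and put $h=\lfloor m/2\rfloor$. We
identify an occurrence by its center: $x$ is a \emph{match} if
$T[x-h..x-h+m)$ lies within the current text and equals $P$. Let $q\ge0$ be the
smallest integer with $\lceil m/2\rceil\le4L_q$, and let $k=q+2$. Then
\[
  \lceil m/2\rceil\le L_k\le 9m
  \qquad\text{and}\qquad
  4L_j\le h\quad\text{for all } j<q .
\]
For $j<q$, let $P_j=P[h-4L_j..h+4L_j)$. A \emph{center of $P_j$} is a position
$y$ such that $\ctx{y}{4L_j}$ lies within the current text and equals $P_j$.
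Every match is a center of every $P_j$. For $j\le i<q$, every center of $P_i$
is a center of $P_j$.

\paragraph{Reporting Occurrences.}
Each text position has a mark bit. When the procedure below \emph{finds} an
unmarked match $x$, it marks $x$, outputs $x-h$, and appends $x$ to a queue.
Finding a marked match has no effect. At the end we erase the marks by going
through the output. The procedure has four stages.

\begin{enumerate}
\item \emph{Recent occurrences.} Find all occurrences of $P$ in the last
  $\min(n,6L_k+m)$ letters by Fact~\ref{fact:kmp}.
\item \emph{The leftmost occurrence.} Set $z=\infty$. For $j=0,\ldots,q-1$, do
  the following. Check by direct comparison whether $z$ is a center of $P_j$,
  and set $z=\infty$ if it is not. Then ask $G_j$ for its leftmost occurrence
  of $P_j$. If there is one, with center $y$, set $z=\min(z,y)$. After the
  loop, check by direct comparison whether $z$ is a match; if so, it is found.
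\item \emph{Stored occurrences.} Find all occurrences of $P$ in $G_q$,
  $G_{q+1}$ and $G_{q+2}$.
\item \emph{Copied occurrences.} While the queue is not empty, remove a match
  $y$ from it, and find $y+\delta$ for every entry $\delta$ of
  $\copies(B_k(y))$.
\end{enumerate}

\begin{lemma}\label{lem:query}
If $(\ast)$ holds, the procedure outputs exactly the occurrences of $P$, each
once, in $O(m+\occ)$ worst-case time.
\end{lemma}
\begin{proof}
Stages 1--3 find only matches. So does Stage~4, by Lemma~\ref{lem:copy} and
$(\ast)$, because an occurrence with center $y$ lies within radius $L_k$ of
$y$. The marks prevent repeated output.

We show by induction on $x$ that every match $x$ is found. If $x>n-6L_k$, it is
found in Stage~1. Otherwise $(\ast)$ applies to $B_j(x)$ for every $j\le k$.

Suppose first that $B_k(x)$ is old, with shift $\delta$. By
Lemma~\ref{lem:oldnew}(a), $x-\delta$ is a match, and by induction it is found.
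The block $B_k(x-\delta)$ meets $B_k(x)-\delta$, so its copy list contains
$\delta$. Hence Stage~4 finds $x$.

Now suppose that $B_k(x)$ is new, and let $j\le k$ be the smallest level on
which $B_j(x)$ is new. Then $B_j(x)$ is critical, so its window is in $G_j$.

\smallskip\noindent\textbf{Case 1: $j\ge q$.}
Since $\lceil m/2\rceil\le4L_j$, the window covers the whole occurrence.
Stage~3 finds $x$.

\smallskip\noindent\textbf{Case 2: $j<q$.}
The window covers the occurrence $\ctx{x}{4L_j}$ of $P_j$. By
Lemma~\ref{lem:oldnew}(b), $x$ is the smallest center of $P_j$. It is therefore
also the smallest center of $P_i$ for all $i$ with $j\le i<q$. After iteration
$i$ of Stage~2, the value $z$ is always $\infty$ or a center of $P_i$. So
iteration $j$ sets $z=x$, and no later iteration discards or decreases this
value. Stage~2 finds $x$.

\smallskip
It remains to bound the time. Stage~1 takes $O(m)$ time, and Stage~2 takes
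$O(m+\sum_{j<q}L_j)=O(m)$ time. An occurrence lies in at most nine windows of
each tree, so Stage~3 takes $O(m+\occ)$ time. Stage~4 removes each match from
the queue once. Every list entry that it reads yields a match, and by
Lemma~\ref{lem:copy} each match arises in this way at most three times. So
Stage~4 takes $O(\occ)$ time. The procedure performs dictionary lookups but no
insertions, so all these bounds hold in the worst case.
\end{proof}

\section{Appending Letters}\label{sec:update}

Each $k$-block $B=[p,p+L_k)$ is handled by one \emph{job of level $k$}. The job
is \emph{released} in round $p+5L_k$, and its \emph{deadline} is the end of
round $p+6L_k-1$.

\paragraph{Processing a Block.}
The job first names the $k$-samples of $B$ in increasing order. They can be
enumerated in $O(2^k)$ steps, since $D_k$ consists of $D_{k-1}$ followed by
$L_{k-1}+D_{k-1}$. Each sample $s$ has a \emph{key} of $O(1)$ words. For $k=0$
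the key is the six-letter string $\ctx{s}{3}$. For $k\ge1$ it is the triple
\[
  \bigl(\name_{k-1}(s-2L_k),\ \name_{k-1}(s),\ \name_{k-1}(s+2L_k)\bigr).
\]
These three positions are $(k-1)$-samples, because they are congruent to $s$
modulo $L_{k-1}$ and are at least $L_k=3L_{k-1}$. Their contexts of radius
$3L_{k-1}=L_k$ concatenate to $\ctx{s}{3L_k}$. Hence two $k$-samples have equal
keys if and only if they have equal contexts of radius $3L_k$. We look up the
key, tagged with $k$, in the dictionary, and insert it with value $s$ if it is
absent. As the $k$-samples are handled from left to right, the stored value is
$\name_k(s)$.

The names determine whether $B$ is old, and the job records this. If $B$ is
old, the job adds its shift to at most two copy lists. If $B$ is new, the job
determines whether it is critical by inspecting its children, and if so adds
its window to $G_k$. Altogether the job takes
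\begin{equation}\label{eq:cost}
  O(2^k)\text{ steps, plus $O(L_k)$ steps if $B$ is critical.}
\end{equation}

All letters that the job uses lie before position $p+5L_k$, so they have
arrived when it is released. The job also needs some other jobs to be finished;
we call them its \emph{prerequisites}. They are the jobs of the earlier
$k$-blocks and, for $k\ge1$, those of the $(k-1)$-blocks that start before
$p+3L_k$. Their deadlines are no later than the end of round $p+5L_k-1$. For
the first group this follows from $(p-L_k)+6L_k=p+5L_k$, and for the second
from $(p+3L_k)+6L_{k-1}=p+5L_k$. Thus \emph{the deadline of every prerequisite
precedes the release of the job}.

\paragraph{Scheduling.}
\emph{Task $t$} is the following program, which runs the jobs released in
round $t$ in order of increasing level.
\begin{quote}
For $k=0,1,2,\ldots$, as long as $L_k$ divides $t$ and $5L_k\le t$: run the job
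of the $k$-block $[t-5L_k,\,t-4L_k)$.
\end{quote}
Unfinished tasks are kept on a stack, each with its own local state. In round
$t$ we store the new letter and push task $t$. We then execute $\kappa$ steps,
where $\kappa$ is a constant, always working on the topmost task and popping it
when it ends. We stop early if the stack becomes empty.

\begin{lemma}\label{lem:schedule}
If $\kappa$ is a sufficiently large absolute constant, every job meets its
deadline.
\end{lemma}
\begin{proof}
Otherwise consider the earliest missed deadline. Let it belong to a job of
level $k$ released in round $t$, so that it is the end of round $t+L_k-1$. For
every job released up to that round, the prerequisites have earlier deadlines
and were finished before its release. By induction on the release time, all
these jobs behave as described above and obey~\eqref{eq:cost}.

Task $t$ stays on the stack throughout rounds $t,\ldots,t+L_k-1$. These rounds
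therefore spend $\kappa L_k$ steps on task $t$ and on the tasks above it. Task
$t$ does not get beyond its job of level $k$. Tasks $t+1,\ldots,t+L_k-1$ have
only jobs of levels below $k$, because their numbers are not divisible by
$L_k$. So every job that receives a step has level at most $k$, and its block
lies in
\[
  I=[t-5L_k,\ t+L_k).
\]
For $j\le k$, this interval contains $6\cdot3^{k-j}$ blocks of level $j$.
By~\eqref{eq:cost} and Lemma~\ref{lem:critical}, and with $O(1)$ overhead for
each of the $L_k$ tasks, the number of steps that these rounds can spend is
\[
  O\Bigl(\,\sum_{j=0}^{k}6\cdot3^{k-j}\,2^{j}\;+\;4|I|\;+\;L_k\Bigr)=O(L_k).
\]
The hidden constant does not depend on $\kappa$. Taking $\kappa$ larger than
this constant gives a contradiction.
\end{proof}

It follows that all jobs are correct, and that the jobs of one level run one at
a time, from left to right. If $x\le n-6L_k$, then $B_k(x)$ starts at some
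$p\le x$, and its job is finished by round $p+6L_k-1<n$. No job starts before
its release. This proves $(\ast)$.

\section{Auxiliary Data Structures}\label{sec:aux}

\paragraph{The Dictionary.}
All tables share one dictionary from Fact~\ref{fact:dict}, with a tag in each
key to tell them apart. It maps a text position to its letter and mark bit, a
sample or its key to its name, a block to its status and copy list, a level to
its tree, and a tree node together with a letter to the corresponding edge.
Values that may change are kept in records to which the dictionary points, so
insertions and lookups suffice. These records are allocated consecutively, in
memory separate from the dictionary. In particular, the sequence of keys does
not depend on the random bits.

A record or list entry is filled in before it is made reachable by a single
step. A query therefore sees well-formed copy lists even if a job is suspended.
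It treats a missing list or tree as empty. The next lemma provides the same
protection for the trees.

\begin{lemma}\label{lem:tree}
A window can be added to $G_k$ in $O(L_k)$ steps, and the two queries of
Section~\ref{sec:structure} can be answered within the stated worst-case
bounds. This holds even while an addition is suspended, in which case the
answer refers to all earlier windows, with or without the one being added.
\end{lemma}
\begin{proof}
A window has at most $9L_k$ letters, and we add it by Fact~\ref{fact:gst}. Edge
labels are given by text positions, and each leaf stores the text position of
its suffix. Every node keeps its outgoing edges in the dictionary and in an
unordered linked list. We reach the locus of $Q$ in $O(|Q|)$ time. To list the
occurrences we traverse the subtree below the locus, whose size is linear in
its number of leaves.

For the second query, every node other than the root stores the oldest leaf in
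its subtree. A new leaf stores itself, a node that splits an edge copies the
value of the lower endpoint, and these values never change. The oldest leaf
below the locus of $Q$ gives the leftmost occurrence of $Q$ in the first window
$W$ that contains $Q$. No later window contains an occurrence further to the
left. Such an occurrence would start no earlier than $W$ does, because windows
are added from left to right, and it would end before the end of $W$. So it
would lie in $W$ as well, which is a contradiction.

Finally, we keep two copies of the tree and add each window to one and then to
the other. A flag directs queries to a copy that is not being modified.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:schedule} establishes $(\ast)$ after every round, so
Lemma~\ref{lem:query} gives the query bound. A pattern longer than the text has
no occurrence and is rejected at once.

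Each round consists of $O(1)$ steps. Each step creates $O(1)$ words of records
and at most one dictionary key, so the space is $O(n)$ words.

The only steps that may take more than constant time are dictionary insertions.
The dictionary holds a key for every text position, so it has $\Omega(n)$ keys
in round $n$. Apply Fact~\ref{fact:dict} with $c'=c+1$. By a union bound, round
$n$ takes $O(1)$ time except with probability $O(n^{-c-1})$. This is at most
$n^{-c}$ once $n$ exceeds a constant, and until then a plain list can serve as
the dictionary. A slow insertion prolongs its own round but changes nothing
else, because the schedule counts steps rather than time.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AmirKLL05}
A.~Amir, T.~Kopelowitz, M.~Lewenstein, and N.~Lewenstein.
Towards real-time suffix tree construction.
In \emph{Proc.\ SPIRE}, pages 67--78, 2005.

\bibitem{AmirN08}
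A.~Amir and I.~Nor.
Real-time indexing over fixed finite alphabets.
In \emph{Proc.\ SODA}, pages 1086--1095, 2008.

\bibitem{BlockTrees}
D.~Belazzougui, M.~C\'aceres, T.~Gagie, P.~Gawrychowski, J.~K\"arkk\"ainen,
G.~Navarro, A.~Ord\'o\~nez, S.~J. Puglisi, and Y.~Tabei.
Block trees.
\emph{J.\ Comput.\ Syst.\ Sci.}, 117:1--22, 2021.

\bibitem{BreslauerI13}
D.~Breslauer and G.~F. Italiano.
Near real-time suffix tree construction via the fringe marked ancestor problem.
\emph{J.\ Discrete Algorithms}, 18:32--48, 2013.

\bibitem{BK03}
S.~Burkhardt and J.~K\"arkk\"ainen.
Fast lightweight suffix array construction and checking.
In \emph{Proc.\ CPM}, 2003.

\bibitem{DMPP06}
E.~D. Demaine, F.~Meyer auf der Heide, R.~Pagh, and M.~P\u{a}tra\c{s}cu.
De dictionariis dynamicis pauco spatio utentibus.
In \emph{Proc.\ LATIN}, pages 349--361, 2006.

\bibitem{DM90}
M.~Dietzfelbinger and F.~Meyer auf der Heide.
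A new universal class of hash functions and dynamic hashing in real time.
In \emph{Proc.\ ICALP}, pages 6--19, 1990.

\bibitem{EGG23}
J.~Ellert, P.~Gawrychowski, and G.~Gourdel.
Optimal square detection over general alphabets.
In \emph{Proc.\ SODA}, 2023. arXiv:2303.07229.

\bibitem{FischerG15}
J.~Fischer and P.~Gawrychowski.
Alphabet-dependent string searching with wexponential search trees.
In \emph{Proc.\ CPM}, 2015.

\bibitem{GKRRW15}
P.~Gawrychowski, T.~Kociumaka, J.~Radoszewski, W.~Rytter, and T.~Wale\'n.
Universal reconstruction of a string.
In \emph{Proc.\ WADS}, 2015.

\bibitem{GKRW16}
P.~Gawrychowski, T.~Kociumaka, W.~Rytter, and T.~Wale\'n.
Faster longest common extension queries in strings over general alphabets.
In \emph{Proc.\ CPM}, 2016. arXiv:1602.00447.

\bibitem{Gusfield97}
D.~Gusfield.
\emph{Algorithms on Strings, Trees, and Sequences}.
Cambridge University Press, 1997.

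\bibitem{KSB06}
J.~K\"arkk\"ainen, P.~Sanders, and S.~Burkhardt.
Linear work suffix array construction.
\emph{J.\ ACM}, 53(6):918--936, 2006.

\bibitem{KU96}
J.~K\"arkk\"ainen and E.~Ukkonen.
Lempel--Ziv parsing and sublinear-size index structures for string matching.
In \emph{Proc.\ 3rd South American Workshop on String Processing}, 1996.

\bibitem{KMR72}
R.~M. Karp, R.~E. Miller, and A.~L. Rosenberg.
Rapid identification of repeated patterns in strings, trees and arrays.
In \emph{Proc.\ STOC}, pages 125--136, 1972.

\bibitem{KMP77}
D.~E. Knuth, J.~H. Morris, and V.~R. Pratt.
Fast pattern matching in strings.
\emph{SIAM J.\ Comput.}, 6(2):323--350, 1977.

\bibitem{Kopelowitz12}
T.~Kopelowitz.
On-line indexing for general alphabets via predecessor queries on subsets of an
ordered list.
In \emph{Proc.\ FOCS}, pages 283--292, 2012.

\bibitem{Kosaraju94}
S.~R. Kosaraju.
Real-time pattern matching and quasi-real-time construction of suffix trees.
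In \emph{Proc.\ STOC}, pages 310--316, 1994.

\bibitem{Kosolobov26}
D.~Kosolobov.
Compressed index with construction in compressed space.
In \emph{Proc.\ CPM}, 2026. arXiv:2602.13735.

\bibitem{KucherovN17}
G.~Kucherov and Y.~Nekrich.
Full-fledged real-time indexing for constant size alphabets.
\emph{Algorithmica}, 79(2):387--400, 2017.

\bibitem{KucherovN26}
G.~Kucherov and Y.~Nekrich.
Real-time string indexing in optimal time.
arXiv:2611.13950, 2026.

\bibitem{McCreight76}
E.~M. McCreight.
A space-economical suffix tree construction algorithm.
\emph{J.\ ACM}, 23(2):262--272, 1976.

\bibitem{Navarro17}
G.~Navarro.
A self-index on block trees.
In \emph{Proc.\ SPIRE}, 2017.

\bibitem{NavarroPrezza19}
G.~Navarro and N.~Prezza.
Universal compressed text indexing.
\emph{Theor.\ Comput.\ Sci.}, 762:41--50, 2019.

\bibitem{Slisenko78}
A.~O. Slisenko.
String-matching in real time: some properties of the data structure.
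In \emph{Proc.\ MFCS}, pages 493--496, 1978.

\bibitem{Ukkonen95}
E.~Ukkonen.
On-line construction of suffix trees.
\emph{Algorithmica}, 14(3):249--260, 1995.

\bibitem{Weiner73}
P.~Weiner.
Linear pattern matching algorithms.
In \emph{Proc.\ SWAT}, pages 1--11, 1973.

\end{thebibliography}

\end{document}
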